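# A short proof of Sellke's covering theorem for the symmetric group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sellke proved that if $V$ is an irreducible representation of $S_n$, with $n\ge5$ and $\dim V>1$, then $V^{\otimes t}$ contains every irreducible once $t\ge Cn\log n/\log\dim V$. We give a short proof that treats all shapes at once, gives $C=216$, and produces the regular representation. A product of nine translates of the Young symmetrizer is supported on a Young subgroup of index at least $(\dim V)^{1/3}$, and a few conjugates of that subgroup intersect trivially. The same method recovers Sellke's theorems on products of different irreducibles.

## 1. Introduction

Let $S^\lambda$ be the complex irreducible representation of $S_n$ indexed by $\lambda\vdash n$, and let $\lambda'$ be the transposed partition.

**Theorem 1.** *Suppose that $\dim S^\lambda>1$ and $\lambda\ne(2,2)$. Then $(S^\lambda)^{\otimes t}$ contains the regular representation, and hence every irreducible, for every integer*
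$$t\ \ge\ \frac{216\,n\log n}{\log\dim S^\lambda}.$$

Comparing dimensions shows that the bound is sharp up to the constant. The exception $(2,2)$, which is not mentioned in [Se], is necessary: the Klein four-group acts trivially on $S^{(2,2)}$.

**Previous work.** Liebeck, Shalev and Tiep [LST1] conjectured a bound of this form for finite simple groups, and proved the bound $O(n)$ for $S_n$ and $A_n$. Sellke [Se, Theorem 1.5] proved the covering statement of Theorem 1 with an unspecified constant. The case of $A_n$ was deduced from it in [LST2].

To my knowledge, Sellke's is the only previous proof. It uses the semigroup property of Kronecker coefficients, the Bessenrodt–Behns theorem, and the fourth-power Saxl theorem of Luo and Sellke [LS]. It treats three regimes of shapes separately, the main one by a multiscale decomposition into rectangles. The Saxl input has since been improved to cubes [HR] and then to squares ([OAI]; see [Sl]), but substituting these results leaves the rest of that argument in place.

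**What is new.** The proof in Sections 2–5 uses none of these results. It needs only three textbook facts [Sa]:

- the construction of $S^\lambda$ from polytabloids;
- $S^{\lambda'}\cong S^\lambda\otimes\operatorname{sgn}$;
- $\dim S^\lambda$ is the number of standard tableaux of shape $\lambda$.

The main new step is Proposition 4. The explicit constant and the regular representation are by-products. Section 6 is not needed for Theorem 1. It proves the other two main theorems of [Se], and removes a hypothesis from one of them.

**Borrowed ideas.** Reversing rows of distinct lengths to force a unique colouring, as in the last paragraph of the proof of Lemma 2, comes from Ikenmeyer [I] and Luo–Sellke [LS, Appendix B]. A closely related summation argument appears in [Sl, §5]. Lemma 5 is in the tradition of the separating systems of Rényi [R] and Katona [K]. Both lemmas are proved in full below.

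## 2. Pinning

A *matrix coefficient* of a representation $V$ of $S_n$ is a function $F(g)=\ell(gv)$, where $v\in V$ and $\ell\in V^*$. Say that $V$ **pins** a set $H\subseteq S_n$ if some matrix coefficient of $V$ equals $1$ at the identity and vanishes outside $H$.

A translate $g\mapsto F(xgy)$ is again a matrix coefficient of $V$. A pointwise product of matrix coefficients is a matrix coefficient of the tensor product. This gives the first two of the following rules.

- **(P1)** If $V$ pins $H$, then $V$ and $V\otimes\operatorname{sgn}$ pin every conjugate of $H$.
- **(P2)** If $V$ pins $H$ and $W$ pins $K$, then $V\otimes W$ pins $H\cap K$.
- **(P3)** If $V$ pins $\{1\}$, then $V$ contains the regular representation.

For (P3), the map $w\mapsto(g\mapsto\ell(gw))$ is an equivariant map from $V$ to the right regular representation. Its image contains the delta function at $1$, so it is onto. Every nonzero representation pins $S_n$, so by (P2) extra tensor factors do no harm.

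Let $S_n$ permute the boxes $(i,j)$ of $\lambda$, and write $\operatorname{row}(i,j)=i$. Let $R$ and $C$ be the row and column groups, and let $T$ be the tabloid formed by the rows. The module $S^\lambda$ is generated by $e=\sum_{\gamma\in C}\operatorname{sgn}(\gamma)\gamma T$.

Let $f(g)=f_\lambda(g)$ be the coefficient of $T$ in $ge$. This is a matrix coefficient of $S^\lambda$. Since $T$ has stabilizer $R$ and $R\cap C=\{1\}$, we have $f(\sigma\gamma)=\operatorname{sgn}\gamma$ for $\sigma\in R$ and $\gamma\in C$, and $f=0$ outside $RC$. In other words, $f$ is the Young symmetrizer. We use only the following consequence.

> **(∗)** We have $f=1$ on $R$. If $f(g)\neq0$, then $g$ sends the boxes of column $j$ to the rows $1,\dots,\lambda'_j$, one to each.

## 3. Nine factors pin a Young subgroup

Assume that $\lambda$ has at least two rows, and put $a_i=\lambda_i-i$. These numbers are strictly decreasing. Whenever $a_i\ge1$, let $A_i$ consist of the first $a_i$ boxes of row $i$. Let $A=\bigcup A_i$, and let $B$ be the set of remaining boxes. For $\lambda=(5,5,5,2)$ the picture is
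$$\begin{matrix}A&A&A&A&B\\A&A&A&B&B\\A&A&B&B&B\\B&B\end{matrix}$$

Define $\sigma_0,\sigma_1,\sigma_2\in R$, all fixing $B$ pointwise, as follows.

- $\sigma_0$ is the identity.
- $\sigma_1$ rotates each $A_i$, sending $(i,j)$ to $(i,j+1)$ for $j<a_i$, and $(i,a_i)$ to $(i,1)$.
- $\sigma_2$ reverses each $A_i$, sending $(i,j)$ to $(i,a_i+1-j)$.

**Lemma 2.** *If $f(g\sigma_0)f(g\sigma_1)f(g\sigma_2)\ne0$, then $g$ maps each $A_i$ into a single row.*

*Proof.* Give each box $x$ the colour $\operatorname{row}(gx)$. Let $K_j$ be column $j$ of $\lambda$, and put $D_j=K_j\cap A$. By (∗), each of $K_j,\sigma_1K_j,\sigma_2K_j$ carries the colours $1,\dots,\lambda'_j$ once each. These three sets have the same intersection with $B$. Hence $D_j,\sigma_1D_j,\sigma_2D_j$ carry the same colours, without repetition.

Let $c_i$ be the colour of $(i,1)\in D_1$. The $c_i$ are distinct. Since
$$\sigma_1D_j=D_{j+1}\cup\{(i,1):a_i=j\},$$
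downward induction on $j$ shows that the colours on $D_j$ are $\{c_i:a_i\ge j\}$.

Let $Z_i$ be the set of boxes of $A$ with colour $c_i$. It has $a_i$ elements: one in each of $D_1,\dots,D_{a_i}$, and also one in each of $\sigma_2D_1,\dots,\sigma_2D_{a_i}$. A box $(k,j)\in A$ lies in $D_j$ and in $\sigma_2D_{a_k+1-j}$. Adding these two indices and summing over $Z_i$ gives
$$\sum_{(k,j)\in Z_i}(a_k+1)=2(1+\dots+a_i)=a_i(a_i+1).$$
Suppose inductively that $Z_k=A_k$ for all $k<i$. Then each of the $a_i$ terms on the left has $k\ge i$. It is therefore at most $a_i+1$, with equality only if $k=i$. Thus $Z_i=A_i$. ∎

The permutation $g$ might still send $A_i$ into the wrong row. We prevent this by scrambling $B$.

**Lemma 3.** *There are permutations $\tau_0,\tau_1,\tau_2$, fixing $A$ pointwise, such that two distinct boxes have the same* address
$$\big(\operatorname{row}(\tau_0x),\ \operatorname{row}(\tau_1x),\ \operatorname{row}(\tau_2x)\big)$$
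*only if they lie in the same $A_i$.*

*Proof.* Take $\tau_0=1$. Row $i$ contains $\min(i,\lambda_i)\ge1$ boxes of $B$. If $d$ is the largest of these numbers, then the first $d$ of them are $1,2,\dots,d$. So sorting the rows of $B$ by length and left-justifying them gives a Young diagram whose columns have distinct heights.

Let $\tau_1$ turn each of these columns upside down. It sends position $u$ in a column of height $h$ to position $h+1-u$. For $x\in B$, the pair $(\operatorname{row}(x),\operatorname{row}(\tau_1x))$ thus determines $u$ and $h$, and hence $x$.

In particular, each row contains at most one box of $B$ that $\tau_1$ keeps in that row. Choose one box of $B$ from every row, including all such boxes, and let $\tau_2$ permute the chosen boxes cyclically. There are at least two rows, so every chosen box changes row.

The boxes of $B$ now have distinct addresses, none of the form $(i,i,i)$. The boxes of $A_i$ have address $(i,i,i)$. ∎

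Define the Young subgroup
$$Y_\lambda=\{g\in S_n:\ gA_i=A_i\text{ whenever }a_i\ge2\}.$$

**Proposition 4.** *The representation $(S^\lambda)^{\otimes9}$ pins $Y_\lambda$.*

*Proof.* Consider the matrix coefficient
$$F(g)=\prod_{p=0}^2\prod_{q=0}^2 f(\tau_p\,g\,\tau_p^{-1}\sigma_q).$$
We have $F(1)=1$, because each $\sigma_q$ lies in $R$. Suppose that $F(g)\ne0$. By Lemma 2, each set $\tau_pg\tau_p^{-1}A_i=\tau_pgA_i$ lies in a single row. So all boxes of $gA_i$ have the same address.

If $a_i\ge2$, Lemma 3 gives $gA_i\subseteq A_k$ for some $k$, and comparing sizes gives $k\le i$. By induction on $i$, we already have $gA_j=A_j$ for all $j<i$. Hence $k=i$. ∎

## 4. Intersecting conjugates of a Young subgroup

**Lemma 5.** *Let $Y\le S_n$ be the subgroup preserving each block of a set partition, and suppose that its index $N$ exceeds $1$. Then some collection of at most $8n\log n/\log N$ conjugates of $Y$ has trivial intersection.*

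*Proof.* Put $h=\log N/(n\log n)\in(0,1]$ and $s=\lceil3/h\rceil$. Write the size of the block containing $x$ as $n^{1-w(x)}$, so that $0\le w(x)\le1$. If the block sizes are $n_i$, the multinomial theorem gives $N\prod_i(n_i/n)^{n_i}\le1$. Equivalently, the average of $w$ is at least $h$.

Choose $\pi_1,\dots,\pi_s\in S_n$ independently and uniformly. Call $x$ *isolated* if there is no $y\ne x$ such that $\pi_ky$ and $\pi_kx$ share a block for every $k$. The group $H=\bigcap_k\pi_k^{-1}Y\pi_k$ fixes every isolated point.

Fix $x$, condition on $\pi_1x,\dots,\pi_sx$, and put $W=\sum_kw(\pi_kx)$. For a given $y\ne x$, the probability that $\pi_ky$ and $\pi_kx$ share a block for every $k$ is at most $n^{-W}$. So the conditional probability that $x$ is not isolated is at most $\min(1,n^{1-W})\le2^{1-W}$. Since $2^{-w}\le1-w/2$ on $[0,1]$,
$$\Pr(x\text{ is not isolated})\le\mathbb E\,2^{1-W}\le2(1-h/2)^s\le2e^{-3/2}<\tfrac12.$$

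For some choice of the $\pi_k$, the group $H$ therefore fixes at least half of the points. A conjugate of $H$ fixes all the remaining points. In total we have used $2s\le8/h$ conjugates of $Y$. ∎

## 5. Proof of Theorem 1

Since $\dim S^\lambda>1$, both $\lambda$ and $\lambda'$ have at least two rows. Let $N$ and $N'$ be the indices of $Y_\lambda$ and $Y_{\lambda'}$. We claim that
$$\dim S^\lambda\le2NN'.$$

Split the diagram into its diagonal, its arms $\{(i,j):j>i\}$ (one for each $i$), and its legs $\{(i,j):i>j\}$ (one for each $j$). The nonempty arms have the distinct sizes $\lambda_i-i$, and the nonempty legs have the distinct sizes $\lambda'_j-j$.

Given a standard tableau, record the set of entries in each arm and each leg of size at least $2$. There are at most $NN'$ possible records, and the record determines the tableau on those boxes. What remains is the diagonal, at most one box $(i,i+1)$, and at most one box $(j+1,j)$. Standardness forces the relative order of any two remaining entries, except possibly the two off-diagonal ones. So each record comes from at most two tableaux, which proves the claim.

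Tensoring with the sign representation if necessary, assume that $N\ge N'$. If $N=1$, then $\lambda_1,\lambda_1'\le2$, so $\lambda=(2,1)$. In that case the tensor cube has character $(8,0,-1)=(6,0,0)+(2,0,-1)$. It contains the regular representation, and hence so do all higher powers.

Otherwise $N\ge2$, so $\dim S^\lambda\le2N^2\le N^3$. By Proposition 4, Lemma 5, (P1) and (P2), the representation $(S^\lambda)^{\otimes t}$ pins $\{1\}$ whenever $t\ge72\,n\log n/\log N$. This holds whenever $t\ge216\,n\log n/\log\dim S^\lambda$. Now apply (P3). ∎

## 6. Products of different irreducibles

**Theorem 6.**

*(a) Let $r\ge2$. Any tensor product of at least $14000\,n/r^2$ irreducibles of $S_n$, each having at least $r$ distinct row lengths, contains the regular representation.*

*(b) There is an absolute constant $k$ such that the tensor product of $k$ arbitrarily coupled Plancherel or uniformly random irreducibles of $S_n$ contains the regular representation with probability $1-o(1)$.*

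Part (b) gives [Se, Theorem 1.3]. Part (a) strengthens [Se, Theorem 3.1], which also requires the diagrams to come in nearby pairs sharing $r$ row lengths.

A *cut* of $\lambda$ is a pair $(p,q)$ such that $(p+1,q+1)$ is not a box. Let $\alpha$ count the boxes below row $p$, and let $\beta$ count the boxes to the right of column $q$. These two sets of boxes are disjoint. The *area* of the cut is $\alpha\beta$.

**Proposition 7.** *Let $\rho=(r,r-1,\dots,1)$, $m=|\rho|$, and $0<\varepsilon\le1/4$. Call $\lambda\vdash n$* good *if it contains $\rho$ and has a cut of area at least $\varepsilon mn$. Then any tensor product of at least $40n/(\varepsilon m)$ good irreducibles pins $\{1\}$.*

*Proof.* Put $u=\lfloor\sqrt{n/m}\rfloor$ and $x=um$. Then $n/4\le u^2m\le n$ and $x^2\ge mn/4$.

*Step 1. Any $\lceil4u/\varepsilon\rceil$ good factors pin the stabilizer of any set $X$ of size $x$.*

By (∗), if $f(g)\neq0$, then $g$ sends no box to the right of column $q$ to a box below row $p$. By (P1), $S^\lambda$ therefore pins $\{g:gP\cap Q=\varnothing\}$ for any disjoint $P,Q$ with $|P|\le\beta$ and $|Q|\le\alpha$. Transposing $\lambda$ interchanges $\alpha$ and $\beta$.

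For each factor put $v=\min(\alpha,\beta,x)$ and $w=\max(\alpha,\beta)\le n$. That factor can forbid the graph of $g$ from meeting any prescribed rectangle $P\times Q\subseteq X\times X^c$ with sides at most $v$ and $w$. It suffices to cover $X\times X^c$ by one such rectangle per factor. Since $vw\ge\min(\alpha\beta,x^2)\ge\varepsilon mn$, the total of the areas $vw$ is at least $4xn$.

Sort the factors by decreasing $v$. Split them into consecutive groups of total width $\sum w\in[n,2n)$, with a final remainder of width less than $n$. Let $v_j$ be the least $v$ in the $j$th complete group, and put $v_0=x$. Then
$$4xn\le\sum vw\le2n(v_0+v_1+v_2+\cdots),$$
so $v_1+v_2+\cdots\ge x$. Group $j$ can cover a $v_j\times n$ strip, so together the groups cover $X\times X^c$.

*Step 2. If $|Z|=m$, any four good factors pin $\{g:\ gZ\ne Z\text{ or }g\text{ fixes }Z\text{ pointwise}\}$.*

Identify $Z$ with $\rho$ inside the first two diagrams $\lambda,\mu$. Let $\sigma$ reverse each row of $\rho$ and fix all other points. The function $f_\lambda(g)f_\mu(g\sigma)$ equals $1$ at the identity. Suppose that it is nonzero at $g$ and that $gZ=Z$.

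By (∗), $g$ sends each column of $\rho$ to distinct rows of $\rho$. The image of column 1 meets every row and exhausts row $r$. The image of column 2 then meets rows $1,\dots,r-1$ and exhausts row $r-1$. Continuing, column $j$ goes to rows $1,\dots,r+1-j$. The same holds for $g\sigma$. The last paragraph of the proof of Lemma 2, with $A=\rho$ and $c_i=i$, shows that $g$ preserves each row of $\rho$.

Using the transposed identification of $Z$, the other two factors make $g$ preserve each column. Hence $g$ fixes $Z$ pointwise.

*Step 3.* Arrange $u^2$ disjoint $m$-sets in a $u\times u$ grid. Apply Step 1 to the union along each of the $2u$ lines of the grid, and apply Step 2 to each $m$-set. This pins the pointwise stabilizer of any $u^2m\ge n/4$ points, using
$$2u\lceil4u/\varepsilon\rceil+4u^2\le10u^2/\varepsilon\le 10n/(\varepsilon m)$$
factors. Four such sets cover all the points. ∎

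*Proof of Theorem 6(a).* Let $\ell_1>\dots>\ell_r$ be the $r$ largest distinct row lengths of $\lambda$. Then $\lambda\supseteq\rho$. We show that $\lambda$ is good for $\varepsilon=1/168$. This suffices, because $m\ge r^2/2$.

For $1\le i<r$, let the $i$th cut have $q=\ell_{i+1}$, with $p$ the number of rows longer than $q$. It satisfies $\alpha\ge q\ge1$ and $\beta\ge p\ge1$, so $n=pq+\alpha+\beta\le3\alpha\beta$. This settles $r\le3$, where $m\le6$.

For $r\ge4$, put $\delta=\lfloor r/4\rfloor$, so that $m\le28\delta^2$. Let $p_k,q_k,\alpha_k,\beta_k$ describe cut number $k\delta$, for $k=1,2,3$. Since the $\ell_i$ are distinct,
$$\beta_1\ge\delta^2/2,\qquad\alpha_3\ge\delta^2/2,\qquad\alpha_2\ge\delta q_3,\qquad\beta_2\ge\delta p_1.$$
Every box lies below row $p_1$, to the right of column $q_3$, or in the top-left $p_1\times q_3$ rectangle. Hence
$$\sum_{k=1}^3\alpha_k\beta_k\ge\frac{\delta^2}2(\alpha_1+p_1q_3+\beta_3)\ge\frac{\delta^2n}2.$$
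One of the three cuts therefore has area at least $\delta^2n/6\ge mn/168$. ∎

*Proof of Theorem 6(b).* We use the classical limit shape theorems ([LoS, VK] for Plancherel measure, [V] for uniform measure) in the following form. For each measure there is a positive, strictly decreasing function $\varphi$ on $(0,2)$ such that $\lambda_i/\sqrt n\to\varphi(y)$ in probability whenever $i/\sqrt n\to y\in(0,2)$.

Put $z=\lceil\sqrt n/2\rceil$. The cut $(2z,\lambda_{2z})$ has $\alpha\ge z\lambda_{3z}$ and $\beta\ge z(\lambda_z-\lambda_{2z})$. So there is an absolute $\eta\in(0,1/2)$ such that, with probability $1-o(1)$, we have $\alpha,\beta\ge\eta n$ and $\lambda_z\ge\eta\sqrt n$.

Such a $\lambda$ is good for $r=\lfloor\eta\sqrt n\rfloor$ and $\varepsilon=1/4$. Since $n/m$ is then bounded, Proposition 7 needs only a bounded number of factors. By the union bound, they are all good with probability $1-o(1)$, whatever the coupling. ∎
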